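\documentclass[12pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcounter{thm}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Toda flows, circle actions and the hard Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D20, 53C55, 55N91}

\begin{document}

\begin{abstract}
Given a compact K\"ahler manifold $M$ with a Hamiltonian circle action, and a second invariant symplectic form $\omega$ whose moment map has the same Morse indices, we prove that $\omega$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations as soon as its class is K\"ahler on the fixed locus. Using this result, we show that when the fixed locus consists of points and Riemann surfaces, no invariant symplectic deformation of the K\"ahler form loses the hard Lefschetz property. In particular, a question of Karshon has a positive answer on the entire deformation class of a K\"ahler action. Finally, we use the main result to prove that the Duistermaat--Heckman measure of $\omega$ is log-concave.
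\end{abstract}
\maketitle

\section{Introduction}

A basic feature of a compact K\"ahler manifold is the hard Lefschetz theorem. The statement makes sense for any symplectic form, but it need not survive deformation. Answering a question of Khesin and McDuff recorded in \cite{Yan}, Cho \cite{ChoHL} deformed the K\"ahler form of a simply connected threefold to a symplectic form for which it fails. His example carries a Hamiltonian circle action whose fixed locus is a pair of K3 surfaces. At the other extreme, Karshon has asked whether hard Lefschetz holds whenever there is a Hamiltonian circle action with isolated fixed points \cite[Problem 4.2]{BIRS}. In this paper, we show that an invariant deformation of a K\"ahler form cannot lose the hard Lefschetz property while its class remains K\"ahler on the fixed locus.

More precisely, let $(M,\omega_0)$ be a compact connected K\"ahler manifold of complex dimension $n$, on which $S^1$ acts non-trivially by holomorphic isometries with moment map $H_0$. We call a real class $\ell \in H^{1,1}(M)$ a \emph{Hodge--Riemann class} if, for all $p+q=k\le n$, multiplication by $\ell^{n-k}$ is an isomorphism $H^{p,q}(M)\to H^{n-q,n-p}(M)$, and every non-zero $x\in H^{p,q}(M)$ with $\ell^{n-k+1}x=0$ satisfies
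\begin{equation}\label{HR}
i^{p-q}(-1)^{k(k-1)/2}\int_M \ell^{n-k}x\bar{x}>0.
\end{equation}

Now let $\omega$ be any invariant symplectic form on $M$, with no assumed relation to the complex structure. The action is then Hamiltonian for $\omega$ as well, and its moment map $H$ is a Morse--Bott function whose critical set is the fixed locus. Our main theorem is as follows:

\begin{theorem}\label{main}
Suppose that for every connected component $Z$ of the fixed locus:
\begin{enumerate}
\item[(i)] the functions $H$ and $H_0$ have the same Morse index along $Z$, and
\item[(ii)] the class $[\omega|_Z]$ is a K\"ahler class on $Z$.
\end{enumerate}
Then $[\omega]$ is of type $(1,1)$ and is a Hodge--Riemann class. In particular, for all $k\le n$:
\[ [\omega]^{n-k}: H^k(M;\RR)\xrightarrow{\ \sim\ } H^{2n-k}(M;\RR).\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Condition (ii) cannot be dropped. The example of \cite{ChoHL} is a $\PP^1$-bundle with the fibrewise rotation, and it satisfies (i).
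\item The class $[\omega]$ need not be nef. For instance, $\PP^1\times\PP^1$ with the diagonal action degenerates equivariantly to the Hirzebruch surface $\mathbb{F}_2$. All positive product forms then satisfy (i) and (ii) on $\mathbb{F}_2$, while their integrals over the $(-2)$-curve take both signs. Theorem \ref{cone} gives an explicit convex cone of Hodge--Riemann classes containing every class covered by Theorem \ref{main}.
\item Karshon's question has previously been answered by Cho and Kim \cite{CKself} for self-indexing moment maps, and it is known for semifree actions, see \cite{BIRS} and \cite{ChoSemi}. The weaker statement that the even Betti numbers are unimodal is known in real dimensions eight and ten by \cite{CKuni} and \cite{Cho10}. Theorem \ref{main} requires a K\"ahler structure to exist, but it places no restriction on the dimension, the weights or the order of the critical values.
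\end{enumerate}
\end{remark}

Both conditions hold automatically along a deformation when the fixed locus is small. The deformation need not even consist of closed forms:

\begin{corollary}\label{deform}
Suppose every fixed component has real dimension at most two. Then every invariant symplectic form which is joined to $\omega_0$ by a path of invariant non-degenerate $2$-forms represents a Hodge--Riemann class.
\end{corollary}

When the fixed points are isolated, only a cohomological comparison with a K\"ahler action is needed:

\begin{corollary}\label{isolated}
Let $(M',\omega')$ be a closed Hamiltonian $S^1$-manifold with isolated fixed points. Suppose that for some K\"ahler action on a manifold $M$ as above, there is a bijection between the two fixed sets which preserves Morse indices and identifies the images of $H^*_{S^1}(M;\RR)$ and $H^*_{S^1}(M';\RR)$ under restriction. Then $\omega'$ has the hard Lefschetz property.
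\end{corollary}

In the last section, we turn to the Duistermaat--Heckman measure $H_*(\omega^n/n!)$ of \cite{DH}. Graham \cite{Gra} proved that this measure is log-concave for K\"ahler forms. The conjecture that it is log-concave for all symplectic forms was disproved by Karshon \cite{Kar}, and Lin \cite{Lin} showed that it can fail even when hard Lefschetz holds. It does hold for semifree actions with isolated fixed points \cite{ChoSemi}. By applying Theorem \ref{main} to bundles with fibre $M$, we obtain:

\begin{theorem}\label{logconcave}
Under the hypotheses of Theorem \ref{main}, the Duistermaat--Heckman measure of $(M,\omega)$ is log-concave.
\end{theorem}

For the proof of Theorem \ref{main}, we give the equivariant parameter a real value $t>0$, which deforms the Hodge--Riemann forms to a family of Hermitian forms $G_t$. For large $t$, the signs of $G_t$ are dictated by the fixed locus. As long as these signs persist, the Gram determinants of $G_t$ are log-concave in $t$. This prevents them from acquiring a zero as the symplectic class is deformed.

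\subsection{Future Work}
We do not settle Karshon's question in general. It remains open for actions with no K\"ahler model, and Remark \ref{formal} shows that the linear algebra used here is not enough to remove this hypothesis. It would be interesting to know whether the datum described there occurs as a summand in the equivariant cohomology of a closed symplectic manifold.

\section{Acknowledgments}
Several ingredients of the proof are classical. The classes of Lemma \ref{canonical} go back to Kirwan \cite{Kir}, and their characterization by degree in the equivariant parameter is due to McDuff and Tolman \cite{MT}. That minors of $e^{tL}$ solve the Toda equations is familiar from \cite{Kos}, and the inequality in Lemma \ref{toda} is a form of the curvature estimate of Griffiths and Schmid \cite{GS}. Transporting Hodge--Riemann relations along a path of classes is a standard device, see \cite{McM}. The use of the Hodge index theorem to obtain log-concavity follows \cite{Gra}.

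\section{Equivariant and Hodge-theoretic preliminaries}

Cohomology has complex coefficients unless otherwise indicated. We take $S^1=\RR/\ZZ$ and $H^*_{S^1}(\mathrm{pt})=\CC[u]$. Signs are chosen so that the representation of weight $w$ has Euler class $wu$ and moment map $\pi w|z|^2$, and so that $\omega-Hu$ is closed in the Cartan model. We write $\xi_0=[\omega_0-H_0u]$.

For a fixed component $Z$, let $2\lambda_Z$ be the Morse index of $H_0$ along $Z$. The holomorphic normal bundle of $Z$ splits according to the sign of the weights, and its equivariant Euler class factors accordingly as $e_Z=e_Z^+e_Z^-\in H^*(Z)[u]$. The factor $e_Z^-$ has degree $\lambda_Z$ in $u$, and its leading coefficient is a constant of sign $(-1)^{\lambda_Z}$. We will use the following results:

\begin{proposition}[\cite{AB}, \cite{Kir}]\label{kirwan}
For a closed Hamiltonian $S^1$-manifold $M$ with moment map $H$:
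\begin{enumerate}
\item $H^*_{S^1}(M)$ is a free $\CC[u]$-module, with $H^*_{S^1}(M)/(u)=H^*(M)$, and restriction to the fixed locus is injective.
\item $H$ is equivariantly perfect, i.e.\ $H^*_{S^1}(M)$ has the same Poincar\'e series as $\bigoplus_Z H^*(Z)[u]$, with each summand shifted by the Morse index along $Z$.
\item If $x\in H^*_{S^1}(M)$ vanishes on all fixed components $W$ with $H(W)<H(Z)$, then $x|_Z$ is divisible by the equivariant Euler class of the negative normal bundle of $H$ along $Z$.
\item $\int_M x=\sum_Z\int_Z x|_Z/e_Z$.
\end{enumerate}
\end{proposition}

By (1) applied to $\omega_0$, the class of any invariant symplectic form on $M$ has an equivariant extension. Such a form is therefore Hamiltonian, as claimed in the introduction.

To introduce Hodge structures, let
\[M_N=(M\times(\CC^{N+1}\setminus 0))/\CC^*=M\times_{S^1}S^{2N+1}.\]
This is a holomorphic bundle over $\PP^N$ with fibre $M$. The natural map $H^*_{S^1}(M)\to H^*(M_N)$ is an isomorphism in degrees at most $2N$ and sends $u$ to the hyperplane class, and $\int_{M_N}x$ is the coefficient of $u^N$ in $\int_M x$. For $t>0$ and $c>t\max H_0$, K\"ahler reduction of $(M,t\omega_0)\times\CC^{N+1}$ at the level $tH_0+\pi|z|^2=c$ shows that
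\begin{equation}\label{borel}
t\xi_0+cu \text{ is a K\"ahler class on } M_N.
\end{equation}
Taking $N$ large gives a Hodge decomposition $H^*_{S^1}(M)=\bigoplus H^{p,q}_{S^1}(M)$, compatible with products and with restriction to $M$ and to the fixed locus. The classes $u$ and $\xi_0$ are real of type $(1,1)$, and $e_Z^-$ is real of type $(\lambda_Z,\lambda_Z)$.

\subsection{Canonical classes}

Condition (i) of Theorem \ref{main} enters only through the next lemma, which gives a single basis that is triangular for all the moment maps in question.

\begin{lemma}\label{canonical}
There are linear maps $\alpha_Z:H^{p,q}(Z)\to H_{S^1}^{p+\lambda_Z,q+\lambda_Z}(M)$ such that:
\begin{enumerate}
\item $\alpha_Z(y)|_Z=ye_Z^-$.
\item If $H$ is the moment map of an invariant symplectic form satisfying condition (i), and $\alpha_Z(y)|_W\neq 0$ for a fixed component $W\neq Z$, then $H(Z)<H(W)$.
\item As $Z$ varies and $y$ runs through a basis of $H^*(Z)$ of classes of pure type, the classes $\alpha_Z(y)$ form a $\CC[u]$-basis of $H^*_{S^1}(M)$.
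\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in H^*_{S^1}(M)$, let $\Phi_Z(x)\in H^*(Z)[u]$ be the quotient in the division with remainder of $x|_Z$ by $e_Z^-$. The map $\Phi_Z$ is $\CC$-linear of type $(-\lambda_Z,-\lambda_Z)$, and $\Phi_Z(x)\ne 0$ exactly when $x|_Z$ has degree at least $\lambda_Z$ in $u$.

Let $H$ be as in (2) and let $x\neq 0$. Let $W$ be any fixed component which minimizes $H$ among those with $x|_W\neq 0$. By Proposition \ref{kirwan}(3), $x|_W$ is a non-zero multiple of the Euler class of the negative normal bundle of $H$. By (i), this Euler class has degree $\lambda_W$ in $u$, with a non-zero constant as leading coefficient. Hence $\Phi_W(x)\neq 0$.

In particular $\Phi=(\Phi_Z)_Z$ is injective, and it is bijective by Proposition \ref{kirwan}(2). Define $\alpha_Z(y)$ by $\Phi_Z(\alpha_Z(y))=y$ and $\Phi_W(\alpha_Z(y))=0$ for $W\neq Z$. For $x=\alpha_Z(y)$, the previous paragraph shows that $Z$ is the only minimizing component, which is (2). Taking $H=H_0$, we see that $\alpha_Z(y)|_Z$ is divisible by $e_Z^-$, which gives (1). By (1) and (2), the classes $u^k\alpha_Z(y)$ are linearly independent, and they span by Proposition \ref{kirwan}(2).
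\end{proof}

For a real class $\xi\in H^{1,1}_{S^1}(M)$, we write $\xi|_Z=\xi_Z-h_Zu$ with $\xi_Z\in H^{1,1}(Z)$ and $h_Z\in\RR$.

\begin{definition}
Write $Z\prec W$ if $W\neq Z$ and $\alpha_Z(y)|_W\neq 0$ for some $y$. The \emph{Morse cone} $\cC$ is the set of real classes $\xi\in H^{1,1}_{S^1}(M)$ such that every $\xi_Z$ is a K\"ahler class, and $h_Z<h_W$ whenever $Z\prec W$.
\end{definition}

The first condition is vacuous when $Z$ is a point. The cone $\cC$ is open and convex, and it contains $\xi_0$ by Lemma \ref{canonical}(2).

\section{Toda flows for filtered Hermitian spaces}

In this section, $V$ is a finite dimensional complex vector space with a filtration $0=V_{-1}\subset V_0\subset\cdots\subset V_m=V$. We put $V_j=V$ for $j>m$.

\begin{definition}
A Hermitian form $G$ on $V$ is \emph{adapted} if for every $j$ it is non-degenerate on $V_j$, and $(-1)^jG$ is positive definite on the orthogonal complement $U_j$ of $V_{j-1}$ in $V_j$.
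\end{definition}

Being adapted is an open condition, invariant under filtered automorphisms of $V$. It is preserved along any path of forms which are non-degenerate on every $V_j$. It encodes the Hodge--Riemann relations in the following way:

\begin{lemma}\label{graded}
Let $R=R^0\oplus\cdots\oplus R^m$ carry a non-degenerate Hermitian form with $\langle R^j,R^k\rangle=0$ for $j+k\neq m$, and let $\ell$ be a self-adjoint operator of degree one. Filter $R$ by $V_j=R^0\oplus\cdots\oplus R^j$. Then $G(x,y)=\langle e^{\ell}x,y\rangle$ is adapted if and only if, for all $j\le m/2$, the map $\ell^{m-2j}:R^j\to R^{m-j}$ is bijective and $(-1)^j\langle \ell^{m-2j}x,x\rangle$ is positive definite on $R^j\cap\ker\ell^{m-2j+1}$.
\end{lemma}

\begin{proof}
The form $G$ is non-degenerate on $V_j$ if and only if $e^\ell:V_j\to R/V_{m-1-j}$ is bijective. This map respects a decomposition of $R$ into homogeneous Jordan strings for $\ell$. A string occupying degrees $a,\ldots,b$ contributes to the source exactly when $j\ge a$, and to the target exactly when $j\ge m-b$. So if $G$ is adapted, every string has $a+b=m$, and the maps $\ell^{m-2j}$ are bijective.

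We may therefore assume bijectivity. By the Lefschetz decomposition, $R$ is an orthogonal sum of strings $v,\ell v,\ldots,\ell^kv$ with $v\in R^j$ primitive and $k=m-2j$. On such a string, $G(\ell^av,\ell^bv)=c/(k-a-b)!$, where $c=\langle\ell^kv,v\rangle$ and $1/s!=0$ for $s<0$. For $r\le k$, the Vandermonde formula gives
\[\det\Big(\frac{1}{(k-a-b)!}\Big)_{0\le a,b\le r}=\prod_{a=0}^r\frac{1}{(k-a)!}\prod_{0\le a<b\le r}(a-b),\]
which has sign $(-1)^{r(r+1)/2}$. Hence the part of $U_{j+r}$ lying in this string has the sign of $(-1)^rc$. Thus $G$ is adapted if and only if $(-1)^jc>0$ for every string.
\end{proof}

Now let $G$ be any Hermitian form on $V$, and let $L$ be a $G$-self-adjoint operator with $LV_j\subset V_{j+1}$. We put
\[G_t(x,y)=G(e^{tL}x,y),\qquad \tau_j(t)=\det(G_t|_{V_j}),\qquad \tau=\tau_0\tau_1\cdots\tau_m,\]
where the determinants are taken in fixed bases. These determinants are entire functions of $t$. We also set
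\[\kappa=\frac12\sum_{j=0}^m(2j-m)^2\dim V_j/V_{j-1}.\]

\begin{lemma}\label{toda}
Suppose $G_t$ is adapted for $t$ in an open interval. Then on this interval each $\log|\tau_j|$ is concave, and $f=-(\log|\tau|)''$ satisfies
\begin{equation}\label{schwarz}
\kappa\,\big(ff''-(f')^2\big)\ge 2f^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gr V=\bigoplus_j V_j/V_{j-1}$. For $x\in V_j/V_{j-1}$, let $x_t\in U_j(t)$ be its lift which is $G_t$-orthogonal to $V_{j-1}$. This identifies $\gr V$ with $V$. Declaring the graded pieces orthogonal and setting $g_t(x,y)=(-1)^jG_t(x_t,y_t)$ in degree $j$ gives a positive definite form on $\gr V$. Adjoints and Hilbert--Schmidt norms below refer to $g_t$.

Since $L$ is self-adjoint, $LU_j$ is orthogonal to $V_{j-2}$. Hence under the identification above,
\[L=E+D-E^*,\]
where $E$ has degree one and $D=D^*$ has degree zero. The operator $E$ is induced by $L$ on $\gr V$, so it does not depend on $t$.

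Let $x,y$ have degree $j$. Differentiating $G_t(x_t,v)=0$ for $v\in V_{j-1}$ shows that $x_t'+Lx_t$ is orthogonal to $V_{j-1}$. As $x_t'\in V_{j-1}$, we get $x_t'=(E^*x)_t$. It follows that
\[g'(x,y)=(-1)^jG_t(Lx_t,y_t)=g(Dx,y),\]
and
\begin{align*}
g''(x,y)&=(-1)^j\big(G_t(Lx_t,Ly_t)+G_t(x_t',Ly_t)+G_t(Lx_t,y_t')\big)\\
&=g(Dx,Dy)-g(Ex,Ey)+g(E^*x,E^*y).
\end{align*}
On the other hand, $g''(x,y)=g(D^2x,y)+g(D'x,y)$. Comparing the two expressions, and differentiating $g(E^*x,z)=g(x,Ez)$ for $z$ of degree $j-1$, we find
\[D'=[E,E^*],\qquad (E^*)'=[E^*,D].\]

The derivative of $\log|\tau_j|$ is the trace of $D$ on degrees at most $j$. Writing $E_j$ for the restriction of $E$ to degree $j$, we obtain
\[(\log|\tau_j|)''=\sum_{k\le j}\big(\|E_{k-1}\|^2-\|E_k\|^2\big)=-\|E_j\|^2\le 0.\]
This proves the first claim and shows that $f=\tr(E^*E)$. Differentiating twice more gives
\[f'=\tr(E^*[D,E]),\qquad f''=\|[D,E]\|^2+\|[E,E^*]\|^2.\]
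By Cauchy--Schwarz, $(f')^2\le f\|[D,E]\|^2$, so $ff''-(f')^2\ge f\|[E,E^*]\|^2$. Finally, let $Y$ act by $2j-m$ in degree $j$. Then $\|Y\|^2=2\kappa$ and $\tr(Y[E,E^*])=\tr([Y,E]E^*)=2f$. A second application of Cauchy--Schwarz gives $2\kappa\|[E,E^*]\|^2\ge 4f^2$, and \eqref{schwarz} follows.
\end{proof}

\begin{corollary}\label{order}
If $G_t$ is adapted for all small $t>0$, then $\tau$ vanishes at $t=0$ to order at most $\kappa$.
\end{corollary}

\begin{proof}
Let $\nu$ be the order of vanishing. Then $f-\nu t^{-2}$ is analytic at $0$. Multiplying \eqref{schwarz} by $t^6$ and letting $t\to 0$ gives $2\kappa\nu^2\ge 2\nu^3$.
\end{proof}

\section{Hard Lefschetz for invariant symplectic forms}

We return to the K\"ahler manifold $M$. Theorem \ref{main} will be deduced from the following statement:

\begin{theorem}\label{cone}
For every $\xi$ in the Morse cone $\cC$, the image of $\xi$ in $H^{1,1}(M)$ is a Hodge--Riemann class.
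\end{theorem}

By conjugation, it suffices to treat the spaces $H^{p,q}(M)$ with $p\ge q$. We fix $d=p-q$ with $0\le d\le n$, and put
\[m=n-d,\qquad R^j=H^{j+d,j}(M),\qquad A^j=H^{j+d,j}_{S^1}(M).\]
On $R^j$, the constant in \eqref{HR} equals $(-1)^j\epsilon$ with $\epsilon=i^{d^2}$. So the conditions to be checked on $R=\bigoplus_j R^j$ are those of Lemma \ref{graded} for the Hermitian form $\epsilon\int_M x\bar y$.

By Lemma \ref{canonical}, the module $A=\bigoplus_j A^j$ has a $\CC[u]$-basis of the form
\[x_a=\alpha_{Z_a}(y_a),\qquad y_a\in H^{k_a+d,k_a}(Z_a).\]
Here $x_a\in A^{j_a}$ with $j_a=k_a+\lambda_{Z_a}$. The $x_a$ reduce to a basis of $R=A/uA$, so $0\le j_a\le m$.

We let $V=A/(u-1)A$, and let $V_j$ be the image of $A^j$, which has basis $\{x_a\mid j_a\le j\}$. Given a real class $\xi\in H^{1,1}_{S^1}(M)$, we apply the previous section with $L$ equal to multiplication by $\xi$ and
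\[G^\xi_t(x,y)=\epsilon\int_M e^{t\xi}x\bar y\,\Big|_{u=1}.\]
The determinants $\tau_j^\xi$ and $\tau^\xi$ are computed in the basis $x_a$. We will study $G_t^\xi$ for small $t$, for large $t$, and for $\xi=\xi_0$.

\begin{lemma}\label{small}
The image of $\xi$ in $H^{1,1}(M)$ satisfies the conditions of Lemma \ref{graded} on $R$ if and only if $G_t^\xi$ is adapted for all small $t>0$. In this case, there is $\delta>0$ such that $G_t^{\xi'}$ is adapted for all $0<t\le\delta$ and all $\xi'$ near $\xi$.
\end{lemma}

\begin{proof}
The polynomial $\int_M\xi^kx_a\bar x_b\in\CC[u]$ is homogeneous of degree $k+j_a+j_b-m$, and vanishes when this number is negative. Hence the matrix
\[\widehat G_t(x_a,x_b)=t^{j_a+j_b-m}G_t^\xi(x_a,x_b)\]
is analytic in $(t,\xi)$ across $t=0$. Moreover, $\widehat G_0$ is the form of Lemma \ref{graded} on $R$. For $t>0$, the forms $\widehat G_t$ and $G^\xi_t$ differ by a rescaling of the basis, so one is adapted if and only if the other is. Openness now gives the forward implication and the last statement.

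Conversely, suppose $G_t^\xi$ is adapted for small $t>0$. Let $\widehat\tau$ be the product of the determinants of $\widehat G_t$ on $V_0,\ldots,V_m$. By Poincar\'e duality $\sum_a(m-2j_a)=0$, so
\[\sum_{j=0}^m\ \sum_{j_a\le j}(m-2j_a)=\sum_a(m-2j_a)(m+1-j_a)=\frac12\sum_a(m-2j_a)^2=\kappa.\]
Thus $\tau^\xi(t)=t^\kappa\widehat\tau(t)$, and Corollary \ref{order} forces $\widehat\tau(0)\neq 0$. So $\widehat G_0$ is a limit of adapted forms which is non-degenerate on every $V_j$, hence it is adapted.
\end{proof}

\begin{lemma}\label{large}
For every compact subset $K\subset\cC$, there is $T>0$ such that $G_t^\xi$ is adapted for all $\xi\in K$ and $t\ge T$.
\end{lemma}

\begin{proof}
Put $m_Z=\dim_\CC Z-d$ and $\rho_a=e^{th_{Z_a}/2}\,t^{k_a-m_{Z_a}/2}$. By localization,
\[\rho_a\rho_b\,G_t^\xi(x_a,x_b)=\rho_a\rho_b\sum_W e^{-th_W}\,\epsilon\int_W e^{t\xi_W}\frac{x_a\bar x_b}{e_W}\,\Big|_{u=1}.\]
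Each integral on the right is a polynomial in $t$. A component $W$ contributes only if $Z_a\preceq W$ and $Z_b\preceq W$. Unless $W=Z_a=Z_b$, the number $h_W-(h_{Z_a}+h_{Z_b})/2$ is then positive on $K$, and the contribution tends to zero uniformly on $K$ as $t\to\infty$.

If $W=Z_a=Z_b=Z$, the fraction equals $y_a\bar y_b\,e_Z^-/e_Z^+$. At $u=1$, the class $e_Z^-/e_Z^+$ is a constant $c_Z$ of sign $(-1)^{\lambda_Z}$ plus terms of positive degree. The integral has degree at most $m_Z-k_a-k_b$ in $t$, and only $c_Z$ contributes in that degree. So this contribution tends uniformly to
\[c_Z\,\epsilon\int_Z e^{\xi_Z}y_a\bar y_b.\]

The limiting form is thus an orthogonal sum over the fixed components. Since $\xi_Z$ is K\"ahler, Lemma \ref{graded} shows that $\epsilon\int_Ze^{\xi_Z}y_a\bar y_b$ is adapted to the filtration by $k_a$. The shift $j_a=k_a+\lambda_Z$ is matched by the sign of $c_Z$, so the limit is adapted to the filtration $V_j$. The lemma follows from openness and the compactness of $K$.
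\end{proof}

We say $\xi\in\cC$ is \emph{good} if $G_t^\xi$ is adapted for all $t>0$. We call a function $F\ge 0$ log-concave if $F((1-\theta)s+\theta t)\ge F(s)^{1-\theta}F(t)^\theta$ for all $s,t$ and $0<\theta<1$. This allows zeros, and is preserved by pointwise limits.

\begin{lemma}\label{criterion}
A class $\xi\in\cC$ is good if and only if $|\tau^\xi|$ is log-concave on $(0,\infty)$.
\end{lemma}

\begin{proof}
One direction is Lemma \ref{toda}. For the other, note that $\tau^\xi(t)\neq 0$ for large $t$ by Lemma \ref{large}. If $\tau^\xi(t_0)=0$ for some $t_0>0$, log-concavity would force $\tau^\xi$ to vanish on $(0,t_0)$, which is impossible for a non-zero entire function. Hence $G_t^\xi$ is non-degenerate on every $V_j$ for all $t>0$. It is adapted for large $t$, and therefore for all $t>0$.
\end{proof}

\begin{proposition}\label{kahler}
The class $\xi_0$ is good.
\end{proposition}

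\begin{proof}
Fix a bounded open interval $I\subset(0,\infty)$. For $N$ large, $t\xi_0+Nu$ is a K\"ahler class on $M_N$ for all $t\in I$ by \eqref{borel}. By Lemma \ref{graded}, the form
\[B_{N,t}(x,y)=\frac{N!}{N^N}\,\epsilon\int_{M_N}e^{t\xi_0+Nu}x\bar y\]
on $\bigoplus_jH^{j+d,j}(M_N)$ is adapted. For $N\ge n$, the $m$-th step of the filtration is $A^0\oplus\cdots\oplus A^m$. With $z=\sqrt N(u-1)$, this space has basis $\{z^kx_a\mid k+j_a\le m\}$. Let $\Delta_N(t)$ be the determinant of $B_{N,t}$ in this basis. By Lemma \ref{toda} applied to multiplication by $\xi_0$, the function $|\Delta_N|$ is log-concave on $I$. We compute its limit as $N\to\infty$.

For a power series $F(u)$, let $\mu_N(F)$ be $N!/N^N$ times the coefficient of $u^N$ in $e^{Nu}F(u)$. Then
\[B_{N,t}(z^kx_a,z^lx_b)=\mu_N(z^{k+l}F_{ab}),\qquad F_{ab}(u)=\epsilon\int_Me^{t\xi_0}x_a\bar x_b.\]
We have $\mu_N(e^{cu})=(1+c/N)^N$. Therefore, locally uniformly in $(s,c)\in\CC^2$,
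\[\mu_N(e^{sz}e^{cu})=e^{-s\sqrt N}\Big(1+\frac{s}{\sqrt N}+\frac cN\Big)^N\longrightarrow e^{-s^2/2}e^c.\]
Define $\gamma_k$ by $e^{-s^2/2}=\sum_k\gamma_ks^k/k!$. Differentiating in $s$ and $c$ gives $\mu_N(z^ku^re^{cu})\to\gamma_ke^c$, locally uniformly in $c$. In the Cartan model, $F_{ab}$ is a finite sum of terms $u^r\int_Me^{-tH_0u}\,\theta$, with $\theta$ a differential form of top degree. Since $H_0$ is bounded, we conclude that
\[B_{N,t}(z^kx_a,z^lx_b)\longrightarrow\gamma_{k+l}F_{ab}(1)=\gamma_{k+l}\,G_t^{\xi_0}(x_a,x_b).\]

The $\gamma_k$ are the moments of $i$ times a standard Gaussian. The functional $z^k\mapsto\gamma_k$ thus has real monic orthogonal polynomials $p_k(z)=i^k\mathrm{He}_k(z/i)$, with square norms $(-1)^kk!$, where $\mathrm{He}_k$ is the Hermite polynomial. Replacing $z^k$ by $p_k(z)$ is a unitriangular change of basis, after which the limiting matrix is block diagonal with blocks $(-1)^kk!\,G_t^{\xi_0}|_{V_{m-k}}$ for $0\le k\le m$. Hence $\Delta_N(t)\to C\tau^{\xi_0}(t)$ for a constant $C\ne 0$ independent of $t$.

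It follows that $|\tau^{\xi_0}|$ is log-concave on $I$. As $I$ was arbitrary, Lemma \ref{criterion} applies.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{cone}]
Since $\tau^\xi(t)$ depends continuously on $\xi$, the set of good classes is closed in $\cC$ by Lemma \ref{criterion}.

To see that it is open, let $\xi$ be good. By Lemmas \ref{small} and \ref{large}, there are $0<\delta<T$ such that $G_t^{\xi'}$ is adapted for $t\in(0,\delta]\cup[T,\infty)$ and all $\xi'$ in a neighborhood of $\xi$. Since $[\delta,T]$ is compact, the same holds for $t\in[\delta,T]$ after shrinking the neighborhood.

The cone $\cC$ is connected and $\xi_0$ is good, so every $\xi\in\cC$ is good. Lemma \ref{small} now gives hard Lefschetz and the Hodge--Riemann relations on $R$. Since $d$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
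Let $\xi=[\omega-Hu]$. Its restriction to a fixed component $Z$ is $[\omega|_Z]-H(Z)u$, which has type $(1,1)$ by (ii). Restriction to the fixed locus is injective and preserves types, so $\xi$ has type $(1,1)$. By (ii) and Lemma \ref{canonical}(2) we have $\xi\in\cC$, and Theorem \ref{cone} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{deform}]
Choose a continuous family of invariant almost complex structures compatible with the path of forms. The weights at each fixed component are constant in this family. The Morse index of a moment map is twice the number of negative weights, so (i) holds. Each form in the path is non-degenerate on each fixed component, so $\omega$ and $\omega_0$ induce the same orientation on every fixed surface. This gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{isolated}]
By hypothesis, the two equivariant cohomology rings are isomorphic as graded $\RR[u]$-algebras, and this induces an isomorphism of the ordinary cohomology rings. Let $\xi\in H^2_{S^1}(M;\RR)$ correspond to $[\omega'-H'u]$, where $H'$ is the moment map of $M'$. It has type $(1,1)$ because the fixed points are isolated. The proof of Lemma \ref{canonical}(2) applies to $H'$, using Proposition \ref{kirwan}(3) on $M'$. Hence $\xi\in\cC$, and Theorem \ref{cone} gives hard Lefschetz for $[\omega']$.
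\end{proof}

\begin{remark}\label{formal}
Proposition \ref{kahler} is not a formal consequence of the behavior at $t=0$ and $t=\infty$. On $V=V_2=\CC^7$, take
\[G=\diag(8,-24,1,-10,1,-24,8),\qquad L=\diag(3,2,1,0,-1,-2,-3).\]
Let $V_0$ be spanned by $(1,1,5,1,1,0,0)$ and $(0,0,1,1,5,1,1)$, and let $V_1=V_0^\perp$. Then $V_0+LV_0\subset V_1$, and there is a triangular basis as in Lemma \ref{canonical}, with $\lambda=(0,1,0,1,2,1,2)$ matching the signs of $G$. However, the Hodge--Riemann form $G(L^2x,y)$ on $V_0$ has the indefinite matrix $\left(\begin{smallmatrix}2&10\\10&2\end{smallmatrix}\right)$.
\end{remark}

\section{Log-concavity of the Duistermaat--Heckman measure}

Let $\omega$ satisfy the hypotheses of Theorem \ref{main}. That theorem gives $\int_M\omega^n>0$, so $\omega$ induces the complex orientation. After rescaling $\omega$ and $\omega_0$ and adding constants to the moment maps, we may assume that $H$ and $H_0$ take values in $(0,1)$. For $a,b\ge 0$, consider the positive numbers
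\[m_{a,b}=\int_M\frac{(1-H)^aH^b}{a!\,b!}\,\frac{\omega^n}{n!}.\]

\begin{lemma}\label{moments}
For $a,b\ge 2$, we have $m_{a-1,b-1}^2\ge m_{a-2,b}\,m_{a,b-2}$.
\end{lemma}

\begin{proof}
Let $(X,\omega_X)$ be the symplectic quotient of $(M,\omega)\times\CC^{a+1}\times\CC^{b+1}$ by the two-torus with moment map $(H+\pi|z|^2,-H+\pi|w|^2)$, at the level $(1,0)$. As a manifold, $X$ is the bundle with fibre $M$ associated to a principal circle bundle over $\PP^a\times\PP^b$, for which $u$ pulls back to the difference $h_1-h_2$ of the hyperplane classes. The same construction applied to $\omega_0$ gives a K\"ahler form on $X$.

The circle acts fibrewise on $X$, and the moment maps for these two forms are induced by $H$ and $H_0$. The fixed components are $Z\times\PP^a\times\PP^b$, with the same Morse indices as on $M$. On such a component, $[\omega_X]$ restricts to the K\"ahler class
\[[\omega|_Z]+(1-H(Z))h_1+H(Z)h_2.\]
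Thus Theorem \ref{main} applies to $X$. In particular, the form $Q(x,y)=\int_Xe^{\omega_X}xy$ on real $(1,1)$-classes has exactly one positive eigenvalue.

The class $[\omega_X]$ is the image of $[\omega-Hu]$ plus $h_1$. Integrating first along the fibre gives, for $j\le a$ and $k\le b$:
\[\int_Xe^{\omega_X}h_1^jh_2^k=\int_{\PP^a\times\PP^b}h_1^jh_2^k\int_Me^{(1-H)h_1+Hh_2}\,\frac{\omega^n}{n!}=m_{a-j,b-k}.\]
So the Gram matrix of $Q$ on $h_1,h_2$ has positive diagonal entries $m_{a-2,b}$ and $m_{a,b-2}$, and off-diagonal entry $m_{a-1,b-1}$. It cannot be positive definite, so its determinant is at most zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logconcave}]
By \cite{DH}, the measure $H_*(\omega^n/n!)$ has a density $\varrho$ which is continuous and positive at the regular values of $H$ in $H(M)$. For $0\le k\le N$,
\[(N+1)!\,m_{N-k,k}=\int_0^1\frac{(N+1)!}{(N-k)!\,k!}(1-s)^{N-k}s^k\,\varrho(s)\,ds.\]
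The kernel is a probability density on $[0,1]$. If $N\to\infty$ and $k/N\to c$, it tends to zero uniformly outside any neighborhood of $c$. Hence the integral tends to $\varrho(c)$ whenever $c$ is a regular value.

By Lemma \ref{moments}, the sequence $k\mapsto\log m_{N-k,k}$ is concave. Let $c_1<c_2<c_3$ be regular values in $H(M)$. Applying concavity at the three integers $\lfloor Nc_j\rfloor$ and letting $N\to\infty$ gives
\[(c_3-c_1)\log\varrho(c_2)\ge(c_3-c_2)\log\varrho(c_1)+(c_2-c_1)\log\varrho(c_3).\]
Thus $\log\varrho$ agrees with a concave function away from the finitely many critical values, which proves the theorem.
\end{proof}

\end{document}
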